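\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{boundinglemma}[thm]{Bounding Lemma}
\newtheorem{statement}[thm]{Statement}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmStar}{Theorem}

\newcommand{\EH}{\mathrm{EH}}
\newcommand{\Chr}{\mathrm{Chr}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\st}{\mid}

\begin{document}
\title{Maximizing the Chromatic Numbers of the\\ Erd\H{o}s--Hajnal Graphs in $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in the constructible universe, for every regular uncountable $\kappa$, the Erd\H{o}s--Hajnal graph of eventually different functions from $\kappa$ to $\omega$ has the largest possible chromatic number, $2^\kappa$. This follows from the existence in $L$ of a graph of chromatic number $\kappa^+$ that is the union of an increasing chain of $\kappa$ many countably chromatic graphs.
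\end{abstract}

\section{Introduction}

The Erd\H{o}s--Hajnal graph $\EH(\kappa,\mu)$, for an infinite regular cardinal $\kappa$ and an infinite cardinal $\mu$, has as its vertices all functions from $\kappa$ to $\mu$. Two functions $f$ and $g$ are adjacent when they are \emph{eventually different}, that is, when
\[ \{i<\kappa\st f(i)=g(i)\}\text{ is bounded in }\kappa. \]
Any set of fewer than $\kappa$ vertices can be properly colored with $\mu$ colors, by evaluating the functions at one sufficiently large coordinate. The problem is to compute the chromatic number $\Chr(\EH(\kappa,\mu))$ of the whole graph.

Erd\H{o}s and Hajnal \cite{ErdosHajnal} introduced these graphs as a universal test case for compactness. Suppose that $G$ is a graph on $\kappa$ and that each initial segment $i<\kappa$ has a proper coloring $c_i:i\to\mu$. Sending a vertex $\alpha$ to the function $i\mapsto c_i(\alpha)$, with value $0$ for $i\le\alpha$, gives a homomorphism from $G$ to $\EH(\kappa,\mu)$. So $\Chr(G)\le\Chr(\EH(\kappa,\mu))$. In the other direction, passing to equivalence classes modulo a uniform ultrafilter $U$ on $\kappa$ is a proper coloring, so that
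\[ \Chr(\EH(\kappa,\mu))\le|\mu^\kappa/U|\le\mu^\kappa. \]
In particular, $\EH(\kappa,\omega)$ is countably chromatic when $\kappa$ is measurable.

Todor\v{c}evi\'c has posed the problem of computing these chromatic numbers; see \cite[Sections 1 and 7.5]{EskewHayut}. The most studied case is $\EH(\omega_2,\omega)$, which he showed in ZFC to be uncountably chromatic \cite{TodorcevicContinuum}. Baumgartner \cite{Baumgartner} obtained a model of GCH in which its chromatic number is at least $\aleph_2$. Foreman \cite{Foreman} showed from large cardinals that the value can be $\aleph_1$, and Eskew and Hayut \cite{EskewHayut} recently obtained a model of GCH in which $\Chr(\EH(\omega_m,\omega_n))=\aleph_{n+1}$ for all $n<m<\omega$. At the opposite extreme, Komj\'ath \cite{Komjath} forced GCH together with the instance $\kappa=\omega_2$ of the following statement.

\begin{statement}\label{statement}
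The chromatic number of $\EH(\kappa,\omega)$ is $2^\kappa$.
\end{statement}

This is a consistency result, and it does not say what happens in the constructible universe. There, a lower bound comes from the following theorem of Shelah.

\begin{thm}[\cite{Shelah}]\label{thm.Shelah}
Assume $V=L$, and let $\kappa$ be a regular uncountable cardinal that is not weakly compact. Then there is a graph of size and chromatic number $\kappa$ all of whose smaller subgraphs are countably chromatic. Consequently $\Chr(\EH(\kappa,\omega))\ge\kappa$.
\end{thm}

For $\kappa=\omega_2$ this leaves two possible values, $\aleph_2$ and $\aleph_3$, and as far as we know it has remained open which is correct. No graph of size $\kappa$ can decide the matter. When $\kappa$ is weakly compact, such graphs give no information at all, since every subgraph of $\EH(\kappa,\omega)$ of size $\kappa$ is then countably chromatic. In this article we determine the value in $L$ at every regular uncountable cardinal.

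\begin{mainthm}\label{MainTheorem}
If $V=L$, then Statement \ref{statement} holds for every regular uncountable $\kappa$. That is, $\Chr(\EH(\kappa,\omega))=\kappa^+$. In particular, $\EH(\omega_2,\omega)$ has chromatic number $\aleph_3$ in $L$.
\end{mainthm}

By the ultrapower bound above, this strengthens the fact that in $L$ every uniform ultrapower of $\omega$ over $\kappa$ has size $2^\kappa$, which is known from Donder's work on regular ultrafilters \cite{Donder}.

We prove the main theorem in section \ref{section.Construction}, by constructing a graph of chromatic number above $\kappa$ that is an increasing union of $\kappa$ many countably chromatic graphs. In section \ref{section.Extending} we compute the chromatic numbers of the remaining graphs $\EH(\kappa,\mu)$ in $L$, and we show that the lower bound often persists outside $L$. The result there, Theorem \ref{thm.Outer}, is:

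\begin{thmStar}
Suppose that $\kappa$ is regular and uncountable, that $\kappa^+=(\kappa^+)^L$, and that $\kappa$ is not ineffable in $L$. Then $\Chr(\EH(\kappa,\omega))\ge\kappa^+$.
\end{thmStar}

\section{The Construction}\label{section.Construction}

The Main Theorem is a consequence of the following combinatorial fact.

\begin{thm}\label{thm.Chain}
Assume $V=L$, and let $\kappa$ be regular and uncountable. Then there is a graph $G$ with $\Chr(G)>\kappa$ whose edge set is the union of an increasing sequence $\langle E_i\st i<\kappa\rangle$, where each $E_i$ is the edge set of a countably chromatic graph on the vertices of $G$.
\end{thm}

Indeed, let $c_i$ be a proper coloring of $E_i$ with values in $\omega$, and put $f_v(i)=c_i(v)$. Adjacent vertices $u$ and $v$ receive eventually different functions $f_u$ and $f_v$, so $v\mapsto f_v$ is a homomorphism from $G$ to $\EH(\kappa,\omega)$. The latter graph therefore has chromatic number at least $\kappa^+$, which in $L$ is its size.

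Our graph $G$ is modeled on Rinot's $C$-sequence graphs \cite{Rinot}, further developed in \cite{LambieHansonRinot}. In particular, the argument that its chromatic number is large is adapted from those papers. Rinot's graphs on $\kappa^+$ have countably chromatic initial segments, which places them inside $\EH(\kappa^+,\omega)$. Our task is to get into $\EH(\kappa,\omega)$, one cardinal lower. For this we combine condensation with Todor\v{c}evi\'c's method of walks \cite{TodorcevicWalks}.

We fix some terminology. The theory $\ZF^-$ is set theory without the power set axiom. If $L_\rho\models\ZF^-$ and $A\subseteq L_\rho$, then $\Hull^{L_\rho}(A)$ is the set of elements definable in $L_\rho$ from parameters in $A$. It is an elementary substructure, and its transitive collapse is again a level of $L$. The word \emph{least} refers to the canonical well-order of $L$. An ordinal \emph{separates} two intervals if one of them lies entirely below it and the other entirely above it.

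The one piece of fine structure that we import is Jensen's global square sequence.

\begin{thm}[Jensen]\label{thm.Square}
There is a sequence $\langle C_\alpha\rangle$, definable in $L$ and indexed by the limit ordinals that are singular in $L$, such that:
\begin{enumerate}
\item $C_\alpha$ is club in $\alpha$, and $\otp(C_\alpha)<\alpha$.
\item If $\eta<\alpha$ is a limit point of $C_\alpha$, then $\eta$ is singular in $L$ and $C_\eta=C_\alpha\cap\eta$.
\item There is a single formula that defines $C_\alpha$ from $\alpha$ in every $L_\beta\models\ZF^-$ in which $\alpha$ is singular.
\end{enumerate}
\end{thm}

For proofs see \cite[Section 4]{Friedman} or \cite{FriedmanKoepke}. Clause 3 records the locality of those constructions, in which $C_\alpha$ is defined from the first stage of the constructible hierarchy at which $\alpha$ becomes singular. We also put $C_{\alpha+1}=\{\alpha\}$.

\medskip
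\noindent\emph{Proof of Theorem \ref{thm.Chain}.}
Each vertex of $G$ will occupy an interval of $\kappa^+$, and its lower neighbors will occupy subintervals lying in different gaps of the square sequence. To color a vertex at stage $i$, we collapse a small hull of its right endpoint. This moves the interval down below $\kappa$, where we can walk to it from a singular ordinal and count the steps. The difficulty is that neighboring vertices may use different hulls, or start their walks at different ordinals. We shall arrange that the resulting conflicts are finite at each vertex.

Put $\lambda=\kappa^+$. With a view to section \ref{section.Extending}, we use the hypothesis $V=L$ only in the Bounding Lemma below. Everywhere else we assume just that $\kappa$ is regular and uncountable and that $\lambda=(\kappa^+)^L$. For $\gamma<\kappa$, we write $\gamma^+$ for the least cardinal of $L$ above $\gamma$.

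For $\xi\in[\kappa,\lambda)$ and $\gamma<\kappa$, let
\[ M(\xi,\gamma)=\Hull^{L_\lambda}(\gamma\cup\{\xi\}),\qquad
D_\xi=\{\gamma<\kappa\st M(\xi,\gamma)\cap\kappa=\gamma\}. \]
Every such hull contains $\kappa$, the largest cardinal of $L_\lambda$. The set $D_\xi$ is club in $\kappa$, and its elements are infinite. For $\gamma\in D_\xi$, define
\begin{align*}
P_\gamma(\xi)&=M(\xi,\gamma)\cap[\kappa,\xi],\\
\pi_\gamma(\xi)&=\otp(M(\xi,\gamma)\cap\xi),\\
\tau_\gamma(\xi)&=M(\xi,\gamma+1)\cap\gamma^+.
\end{align*}
The sets $P_\gamma(\xi)$ increase with $\gamma$, and their union is $[\kappa,\xi]$. Finally, for $i<\kappa$ let $g_i(\xi)$ be the largest element of $D_\xi\cap(i+1)$, or $0$ if there is none.

\begin{lem}\label{lem.Hulls}
Suppose that $\gamma\in D_\delta$ and $\xi\in P_\gamma(\delta)$.
\begin{enumerate}
\item We have $\gamma\in D_\xi$ and $M(\xi,\gamma)\cap L_\xi=M(\delta,\gamma)\cap L_\xi$. Hence $P_\gamma(\xi)=P_\gamma(\delta)\cap(\xi+1)$, and the collapse of $M(\delta,\gamma)$ sends $\xi$ to $\pi_\gamma(\xi)$.
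\item The set $\tau_\gamma(\xi)$ is an ordinal, and $\gamma\le\pi_\gamma(\xi)<\tau_\gamma(\xi)\le\tau_\gamma(\delta)<\gamma^+$.
\item If $\gamma=g_i(\delta)$, then the function $g_i$ is non-increasing on $P_\gamma(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, note that $\gamma\subseteq M(\xi,\gamma)\subseteq M(\delta,\gamma)$, so $\gamma\in D_\xi$. Both hulls contain the least surjection $e:\kappa\to L_\xi$, so both meet $L_\xi$ in $e[\gamma]$.

For 2, the hull $M(\xi,\gamma+1)$ contains a surjection from $\gamma$ onto each nonzero ordinal of $\tau_\gamma(\xi)$, and in $L$ it has the same size as $\gamma$. So $\tau_\gamma(\xi)$ is an ordinal below $\gamma^+$, and likewise for $\delta$. The ordinal $\pi_\gamma(\xi)=\otp(e[\gamma]\cap\xi)$ lies in $[\gamma,\gamma^+)$ and is definable from $\xi$ and $\gamma$, so it belongs to $\tau_\gamma(\xi)$. Also $M(\xi,\gamma+1)\subseteq M(\delta,\gamma+1)$.

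For 3, let $\xi\le\xi'$ be in $P_\gamma(\delta)$, and put $\gamma'=g_i(\xi')$. By 1, we have $\gamma'\ge\gamma$ and $\xi\in P_\gamma(\xi')\subseteq P_{\gamma'}(\xi')$. By 1 again, $\gamma'\in D_\xi$, so $g_i(\xi)\ge\gamma'$.
\end{proof}

Let us say that a \emph{bounding system} consists of a stationary set $S\subseteq(\kappa,\lambda)$ of ordinals of cofinality $\kappa$, together with clubs $T_\delta\subseteq C_\delta$ in $\delta$ for $\delta\in S$, having the following property.

\begin{itemize}
\item[$(\star)$] Suppose that $\delta\in S$ and $\gamma_0\in D_\delta$. Suppose that $\xi_0<\xi_1<\cdots$ lie in $P_{\gamma_0}(\delta)$, with a point of $T_\delta$ strictly between each $\xi_n$ and $\xi_{n+1}$. If $\gamma\ge\gamma_0$ belongs to every $D_{\xi_n}$, then there is an $n$ such that $\pi_\gamma(\xi_k)<\tau_\gamma(\xi_n)$ for all $k<\omega$.
\end{itemize}

\begin{boundinglemma}\label{lem.Bounding}
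If $V=L$, then there is a bounding system.
\end{boundinglemma}

\begin{proof}
The argument is a coarse form of the familiar fine-structural observation that an ultrapower of a sound level of $L$ must add a new subset of its critical point.

Call $(\rho,p)$ a \emph{frame} for $\delta$ if $L_\rho\models\ZF^-$, $p\in L_\rho$, and in $L_\rho$ the ordinal $\delta$ is both $\kappa^+$ and the largest cardinal. For such a frame, put
\[ B(\rho,p)=\{\alpha\in(\kappa,\delta)\st\Hull^{L_\rho}(\alpha\cup\{p\})\cap\delta=\alpha\}. \]
This set is closed in $\delta$. The frame is \emph{narrow} if $\rho<\lambda$ and $B(\rho,p)$ is unbounded in $\delta$ with order type $\kappa$. Let $S$ be the set of ordinals having a narrow frame. For $\delta\in S$, take the least narrow frame $(\rho,p)$ for $\delta$ and put $T_\delta=C_\delta\cap B(\rho,p)$. This is club in $\delta$, because $\cf(\delta)=\kappa>\omega$.

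To see that $S$ is stationary, let $K\subseteq\lambda$ be club and put $\Theta=\kappa^{++}$. Then $(\Theta,K)$ is a frame for $\lambda$, and $B(\Theta,K)$ is club in $\lambda$. Let $\delta$ be the element of $B(\Theta,K)$ below which this set has order type $\kappa$. The structure $\Hull^{L_\Theta}(\delta\cup\{K\})$ meets $\lambda$ in $\delta$ and contains $K$, so $\delta\in K$. Collapse it to $L_\rho$, with $K$ going to $p$. Then $(\rho,p)$ is a frame for $\delta$ with $B(\rho,p)=B(\Theta,K)\cap\delta$, so it is narrow.

It remains to verify $(\star)$. Fix $\delta$, $\gamma_0$, $\langle\xi_n\rangle$ and $\gamma$ as there. Let $(\rho,p)$ be the least narrow frame for $\delta$, and let $B=B(\rho,p)$. These objects, and the increasing enumeration of $B$, belong to $M(\delta,\gamma_0)$. By elementarity we can choose
\[ \eta_n\in B\cap M(\delta,\gamma_0)\quad\text{with}\quad\xi_n<\eta_n<\xi_{n+1}. \]
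The index of $\eta_n$ in the enumeration of $B$ lies in $M(\delta,\gamma_0)\cap\kappa=\gamma_0$. Therefore
\begin{equation}\label{eq.few}
\otp\bigl(B\cap\sup\nolimits_n\xi_n\bigr)\le\gamma_0\le\gamma.
\end{equation}

We next claim:
\begin{itemize}
\item[$(\dagger)$] If $\alpha<\delta$ is definable in $L_\rho$ from $p$ and ordinals $a_1,\dots,a_k\le\xi_n$, then $\alpha<\eta_n$, and $\alpha=F(a_1,\dots,a_k)$ for some function $F\in M(\xi_{n+2},\gamma_0)$.
\end{itemize}
Fix a formula giving the definition. For $\vec b\in(\eta_n)^k$, let $F(\vec b)$ be the ordinal below $\delta$ that this formula defines in $L_\rho$ from $p$ and $\vec b$, or $0$ if there is none. Since $\eta_n\in B$, the function $F$ maps into $\eta_n$. It is an element of $L_\rho$, definable there from $p$ and $\eta_n$, so it lies in $M(\delta,\gamma_0)$ and in $\Hull^{L_\rho}(\eta_{n+1}\cup\{p\})$. By condensation inside $L_\rho$, it is constructed before stage $\delta$. As the latter hull meets $\delta$ in $\eta_{n+1}$, we get $F\in L_{\eta_{n+1}}\subseteq L_{\xi_{n+2}}$. Lemma \ref{lem.Hulls}.1 now gives $F\in M(\xi_{n+2},\gamma_0)$, proving $(\dagger)$.

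We have $\xi_n\in P_{\gamma_0}(\xi_{n+1})\subseteq P_\gamma(\xi_{n+1})$. So by Lemma \ref{lem.Hulls}.1, the sets $M(\xi_n,\gamma)\cap\xi_n$ end-extend one another. Let $Z$ be their union, and put
\[ \bar\delta=\otp(Z)=\sup\nolimits_n\pi_\gamma(\xi_n). \]
Consider the two hulls
\[ Y=\Hull^{L_\rho}(Z\cup\{p\}),\qquad Y^*=\Hull^{L_\rho}(Z\cup\{p,\gamma\}), \]
and let $L_{\bar\rho}$ and $L_{\rho^*}$ be their collapses. By $(\dagger)$ we have $Y\cap\delta=Z$, and hence $Y\cap\kappa=\gamma$. The collapse of $Y$ therefore sends $\kappa$ to $\gamma$, sends $\delta$ to $\bar\delta$, and sends $p$ to some $\bar p$. In particular, $\bar\delta$ is the only cardinal of $L_{\bar\rho}$ above $\gamma$.

Since $Y\subseteq Y^*$, we have $\bar\rho\le\rho^*$. Since $\gamma+1\subseteq Y^*\cap\kappa$, the images of $\kappa$ and $\delta$ under the collapse of $Y^*$ are two distinct cardinals of $L_{\rho^*}$ above $\gamma$. It follows that $\bar\rho<\rho^*$.

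We claim that $\bar\delta$ is not a cardinal in $L_{\rho^*}$. That model contains $L_{\bar\rho}$ and satisfies $\ZF^-$, so it can form the set
\[ \bar B=\{\alpha\in(\gamma,\bar\delta)\st\Hull^{L_{\bar\rho}}(\alpha\cup\{\bar p\})\cap\bar\delta=\alpha\}. \]
If $\bar\delta$ were a cardinal in $L_{\rho^*}$, it would be the successor of $\gamma$ there, and hence regular. Then $\bar B$ would be club in $\bar\delta$ and have order type $\bar\delta>\gamma$. But closure of an ordinal under any one definable function is a first-order property, so $\bar B$ is the pointwise image of $B\cap Y$ under the collapse of $Y$. Its order type is thus at most $\gamma$, by \eqref{eq.few}. This proves the claim.

So $L_{\rho^*}$ has no cardinals in the interval $(\gamma,\bar\delta]$. Its least cardinal above $\gamma$ is the image of $\gamma^+$ under the collapse of $Y^*$. That image is $Y^*\cap\gamma^+$, because this set is an ordinal. Hence $\bar\delta\in Y^*\cap\gamma^+$, and $\bar\delta$ is definable in $L_\rho$ from $p$, $\gamma$ and finitely many elements of $Z$. Applying $(\dagger)$ once more, we find an $n$ with
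\[ \bar\delta\in M(\xi_{n+2},\gamma+1)\cap\gamma^+=\tau_\gamma(\xi_{n+2}). \]
Since $\pi_\gamma(\xi_k)\le\bar\delta$ for all $k$, this establishes $(\star)$.
\end{proof}

We return to the proof of Theorem \ref{thm.Chain}. Fix a bounding system. The vertices of $G$, which we call \emph{nodes}, are defined by recursion on their second coordinate. A node is a triple $v=(m_v,\delta_v,N_v)$, where $\delta_v\in S$, $\kappa<m_v<\delta_v$, and $N_v$ is a set of nodes. Writing $I_u=[m_u,\delta_u]$, we require:
\begin{enumerate}
\item For each $u\in N_v$, the interval $I_u$ is contained in $(m_v,\delta_v)$ and is disjoint from $C_{\delta_v}$.
\item For distinct $u,u'\in N_v$, some point of $T_{\delta_v}$ separates $I_u$ and $I_{u'}$.
\end{enumerate}
The edges of $G$ are the pairs $\{u,v\}$ with $u\in N_v$.

\begin{lem}\label{lem.Large}
$\Chr(G)>\kappa$.
\end{lem}

\begin{proof}
Let $c$ be any function from the nodes to $\kappa$. Let $J$ be the set of colors $j$ for which $\{m_u\st c(u)=j\}$ is unbounded in $\lambda$. Choose $m\in(\kappa,\lambda)$ so large that $m_u<m$ whenever $c(u)\notin J$. Let $K$ be the set of limit ordinals $\epsilon\in(m,\lambda)$ such that, for all $j\in J$ and $\alpha<\epsilon$, some node $u$ of color $j$ has $I_u\subseteq(\alpha,\epsilon)$. This set is club in $\lambda$.

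Choose $\delta\in S$ closed under ordinal addition and with $\otp(K\cap\delta)=\delta$. Every nonempty final segment of $K\cap\delta$ has order type $\delta$, whereas $\otp(C_\delta)<\delta$. So $(K\cap\delta)\setminus C_\delta$ is unbounded in $\delta$. If $\epsilon$ belongs to this set, then $C_\delta\cap\epsilon$ is bounded in $\epsilon$. It follows that for each $j\in J$ there are nodes $u$ of color $j$, with $m_u$ arbitrarily large below $\delta$, such that $I_u\subseteq\delta\setminus C_\delta$.

Since $\cf(\delta)=\kappa$, we can choose one such node $u_j$ for each $j\in J$, recursively, so that $I_{u_j}$ lies above $m$ and is separated from all the earlier intervals by a point of $T_\delta$. Then $v=(m,\delta,\{u_j\st j\in J\})$ is a node. Its color $j$ belongs to $J$, by the choice of $m$. So $v$ is adjacent to the node $u_j$ of the same color.
\end{proof}

For $u\in N_v$, let us say that $u$ is \emph{active for $v$ at $i$} if $\gamma=g_i(\delta_v)$ is nonzero and
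\[ m_v,\ m_u,\ \delta_u\in P_\gamma(\delta_v). \]
Let $E_i$ be the set of edges $\{u,v\}$ for which this holds. The sets $E_i$ increase with $i$, and every edge belongs to one of them. What is left is to color $E_i$ with countably many colors.

We first choose the ordinals from which to walk. Fix $\gamma<\kappa$. By recursion on those $\xi$ with $\gamma\in D_\xi$, call $\xi$ a \emph{$\gamma$-leader} if
\[ \pi_\gamma(\xi)\ge\tau_\gamma(\zeta)\quad\text{for every $\gamma$-leader }\zeta\in P_\gamma(\xi)\cap\xi. \]
Whenever $\gamma\in D_\xi$, there is a largest $\gamma$-leader $\zeta$ in $P_\gamma(\xi)$, and it satisfies $\pi_\gamma(\xi)<\tau_\gamma(\zeta)$. If $\xi$ is itself a leader, this follows from Lemma \ref{lem.Hulls}.2. Otherwise some leader $\zeta\in P_\gamma(\xi)\cap\xi$ satisfies the inequality, and this $\zeta$ prevents every later element of $P_\gamma(\xi)$ from being a leader. For the largest leader $\zeta$, put
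\[ \theta_\gamma(\xi)=\tau_\gamma(\zeta),\quad\text{so that}\quad\pi_\gamma(\xi)<\theta_\gamma(\xi)<\gamma^+. \]

Now suppose that $\theta<\gamma^+$ and that $I=[a,b]$, where $\gamma<a\le b<\theta$. The \emph{walk} from $\theta$ to $I$ starts with $\beta_0=\theta$. As long as $C_{\beta_n}\cap I=\emptyset$, it continues with $\beta_{n+1}=\min(C_{\beta_n}\setminus b)$. This makes sense, since every limit ordinal in $(\gamma,\gamma^+)$ is singular in $L$. The $\beta_n$ decrease and remain above $b$, so there is a first $d$ with $C_{\beta_d}\cap I\ne\emptyset$. We call $d$ the \emph{depth} of $I$ below $\theta$.

If $I'$ is a closed subinterval of $I$, then the walk to $I'$ also begins with $\beta_0,\dots,\beta_d$, because $C_{\beta_n}$ misses all of $I$ for $n<d$. Thus:
\begin{equation}\label{eq.depth}
\text{if $I'\subseteq I$ has the same depth $d$ as $I$, then $C_{\beta_d}\cap I'\ne\emptyset$.}
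\end{equation}

Fix $i<\kappa$. Call a node $v$ \emph{flat} if, with $\gamma=g_i(\delta_v)$,
\begin{enumerate}
\item $\gamma>0$ and $m_v\in P_\gamma(\delta_v)$,
\item $g_i(m_v)=\gamma$, and
\item there is no $\gamma$-leader in $P_\gamma(\delta_v)\cap(m_v,\delta_v]$.
\end{enumerate}
The \emph{type} $t(v)$ of a flat node is $1+d$, where $d$ is the depth of the interval
\[ \bar I_v=[\pi_\gamma(m_v),\pi_\gamma(\delta_v)] \]
below $\theta_\gamma(\delta_v)$. All other nodes have type $0$.

\begin{lem}\label{lem.Finite}
For every node $v$, only finitely many $u\in N_v$ are active for $v$ at $i$ and have $t(u)=t(v)$.
\end{lem}

\begin{proof}
Suppose that there are infinitely many. Their intervals are pairwise disjoint, so we can choose such nodes $u_0,u_1,\dots$ whose intervals $[m_n,\delta_n]$ increase. Put $\delta=\delta_v$ and $\gamma_0=g_i(\delta)$. All the $m_n$ and $\delta_n$ lie in $P_{\gamma_0}(\delta)$, on which $g_i$ is non-increasing by Lemma \ref{lem.Hulls}.3.

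\smallskip
\emph{Case 1. The node $v$ is not flat.} Then no $u_n$ is flat. After discarding finitely many terms, we may assume that $g_i(m_n)=g_i(\delta_n)=\gamma$ for all $n$, where $\gamma\ge\gamma_0$ is fixed. We also have $m_n\in P_{\gamma_0}(\delta_n)\subseteq P_\gamma(\delta_n)$. So the only way for $u_n$ to fail to be flat is that there is a $\gamma$-leader
\[ \zeta_n\in P_\gamma(\delta_n)\cap(m_n,\delta_n]. \]
The ordinals $\delta_n$ satisfy the hypotheses of $(\star)$. Hence there is an $n$ such that $\pi_\gamma(\delta_k)<\tau_\gamma(\delta_n)$ for all $k$. The ordinals $\delta_n<\zeta_{n+1}<\zeta_{n+2}$ all lie in $P_\gamma(\delta_{n+2})$, so Lemma \ref{lem.Hulls} gives $\zeta_{n+1}\in P_\gamma(\zeta_{n+2})$ and
\[ \pi_\gamma(\zeta_{n+2})\le\pi_\gamma(\delta_{n+2})<\tau_\gamma(\delta_n)\le\tau_\gamma(\zeta_{n+1}). \]
This contradicts the fact that $\zeta_{n+1}$ and $\zeta_{n+2}$ are both $\gamma$-leaders.

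\smallskip
\emph{Case 2. The node $v$ is flat.} Write $\gamma=\gamma_0$. The function $g_i$ has the constant value $\gamma$ on $P_\gamma(\delta)\cap[m_v,\delta]$, and this set contains no $\gamma$-leader above $m_v$. So $g_i(\delta_n)=\gamma$ and $\theta_\gamma(\delta_n)=\theta_\gamma(\delta)$ for all $n$. The intervals $\bar I_{u_n}$ are thus subintervals of $\bar I_v$ having the same depth below the same ordinal. By \eqref{eq.depth}, there is an ordinal $\beta>\pi_\gamma(\delta)$ such that $C_\beta$ meets every $\bar I_{u_n}$.

Put $\bar\delta=\pi_\gamma(\delta)$. The set $C_\delta$ belongs to $M(\delta,\gamma)$, and the collapse of this hull sends it to $C_{\bar\delta}$. This follows from Theorem \ref{thm.Square}.3, applied both to $L_\lambda$ and to the collapsed model. Each $I_{u_n}$ is disjoint from $C_\delta$, and consecutive intervals are separated by points of $C_\delta$. By elementarity, each $\bar I_{u_n}$ is disjoint from $C_{\bar\delta}$, and consecutive intervals are separated by points of $C_{\bar\delta}$.

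Let $\eta=\sup_n\pi_\gamma(\delta_n)$, so that $\eta\le\bar\delta<\beta$. Both $C_\beta\cap\eta$ and $C_{\bar\delta}\cap\eta$ are unbounded in $\eta$. By Theorem \ref{thm.Square}.2,
\[ C_\beta\cap\eta=C_\eta=C_{\bar\delta}\cap\eta. \]
But $\bar I_{u_0}$ meets the set on the left and misses the set on the right, a contradiction.
\end{proof}

By recursion on $\delta_v$, let $s(v)$ be the least natural number different from $s(u)$ for all those $u\in N_v$ that are active for $v$ at $i$ and have $t(u)=t(v)$. Lemma \ref{lem.Finite} ensures that there is such a number. Then $v\mapsto(t(v),s(v))$ is a proper coloring of $E_i$ with values in $\omega\times\omega$. Together with Lemma \ref{lem.Large}, this completes the proof of Theorem \ref{thm.Chain}, and so of the Main Theorem. \hfill$\Box$

\section{Extending the computation}\label{section.Extending}

So far we have dealt with functions into $\omega$. The other cases now follow by elementary cardinal arithmetic.

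\begin{cor}\label{cor.All}
Assume $V=L$. If $\kappa$ is an infinite regular cardinal and $\mu$ is an infinite cardinal, then
\[ \Chr(\EH(\kappa,\mu))=
\begin{cases}
\kappa^+&\text{if }\mu\le\kappa,\\
\mu^+&\text{if }\mu>\kappa\text{ and }\cf(\mu)=\kappa,\\
\mu&\text{otherwise.}
\end{cases} \]
\end{cor}

\begin{proof}
If $\kappa$ is uncountable and $\mu\le\kappa$, then the graph has size $\kappa^+$ and contains $\EH(\kappa,\omega)$, so the Main Theorem applies.

If $\cf(\mu)=\kappa$, which includes the case $\mu=\kappa=\omega$, then $\mu^{<\kappa}=\mu$. Code the sequences in $\mu^{<\kappa}$ by elements of $\mu$. The functions $i\mapsto f{\restriction}i$, for $f:\kappa\to\mu$, then form a complete subgraph of size $\mu^\kappa=\mu^+$, which is the size of the whole graph.

In the remaining case, the constant functions show that at least $\mu$ colors are needed. Each $f:\kappa\to\mu$ is bounded below $\mu$ on some unbounded set $X_f\subseteq\kappa$. The map $f\mapsto f{\restriction}X_f$ is a proper coloring, and by GCH it uses at most $\mu$ colors.
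\end{proof}

The Bounding Lemma is really needed only for ineffable cardinals. Recall that a regular uncountable $\kappa$ is \emph{ineffable} if, for every sequence $\langle A_\alpha\st\alpha<\kappa\rangle$ with $A_\alpha\subseteq\alpha$, there is an $A\subseteq\kappa$ such that $\{\alpha\st A\cap\alpha=A_\alpha\}$ is stationary. For the other cardinals there is a simpler bounding system, which also works in outer models. We obtain it from the argument of Jensen and Kunen \cite{JensenKunen} for $\diamondsuit^+_\kappa$ at non-ineffable $\kappa$.

\begin{thm}\label{thm.Outer}
Suppose that $\kappa$ is regular and uncountable, that $\kappa^+=(\kappa^+)^L$, and that $\kappa$ is not ineffable in $L$. Then $\Chr(\EH(\kappa,\omega))\ge\kappa^+$.
\end{thm}

\begin{proof}
Section \ref{section.Construction} used $V=L$ only to obtain a bounding system, so it suffices to find one. Let $S$ be the set of all ordinals of cofinality $\kappa$ in $(\kappa,\lambda)$, and put $T_\delta=C_\delta$. We shall show that
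\begin{equation}\label{eq.uniform}
\pi_\gamma(\xi)<\tau_\gamma(\kappa)\quad\text{whenever }\gamma\in D_\xi.
\end{equation}
Since $\tau_\gamma(\kappa)\le\tau_\gamma(\xi_0)$ by Lemma \ref{lem.Hulls}.2, this gives $(\star)$ with $n=0$.

Let $\langle A_\alpha\st\alpha<\kappa\rangle$ be the least sequence witnessing in $L$ that $\kappa$ is not ineffable. It is definable in $L_\lambda$ without parameters. Suppose that $\gamma\in D_\xi$, and let $L_\beta$ be the collapse of $M(\xi,\gamma)$.

We claim that $A_\gamma\notin L_\beta$. Otherwise $A_\gamma=A\cap\gamma$ for some $A\subseteq\kappa$ in $M(\xi,\gamma)$. By elementarity, this hull contains a club of ordinals $\alpha<\kappa$ with $A\cap\alpha\ne A_\alpha$. But $\gamma$ belongs to every club subset of $\kappa$ in the hull, a contradiction.

So the least $\sigma$ with $A_\gamma\in L_\sigma$ is greater than $\beta$. This ordinal is below $\gamma^+$, by condensation, and it is definable in $L_\lambda$ from $\gamma$. Hence $\pi_\gamma(\xi)<\beta<\sigma<\tau_\gamma(\kappa)$, which proves \eqref{eq.uniform}.
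\end{proof}

Successor cardinals are never ineffable, so we obtain the following, with no assumption on cardinal arithmetic.

\begin{cor}
In every cardinal-preserving forcing extension of $L$, we have $\Chr(\EH(\kappa,\omega))\ge\kappa^+$ for every infinite successor cardinal $\kappa$.
\end{cor}

The upper bounds of the form $\Chr(\EH(\kappa,\omega))\le\kappa$ mentioned in the introduction all come from measurable or much larger cardinals. The Main Theorem shows that no such bound holds in $L$, whatever large cardinal properties $\kappa$ has there. We do not know how much strength is actually required.

\begin{question}
If $\Chr(\EH(\kappa,\omega))\le\kappa$ for some regular uncountable cardinal $\kappa$, must $0^\sharp$ exist?
\end{question}

\end{document}
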